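\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Trudinger--Moser extremals in Lorentz--Sobolev spaces]{Extremals for the Trudinger--Moser inequality in Lorentz--Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E30, 26D10, 35B33}
\keywords{Trudinger--Moser inequality; Lorentz spaces; extremal functions; concentration level; Lipschitz truncation}

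\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain, and let $\MT_{N,p}(\Omega)$ be the critical Trudinger--Moser supremum of Alvino, Ferone and Trombetti \cite{AFT}, in which the gradient is measured in the Lorentz space $L^{N,p}$. We show that $\MT_{N,p}(\Omega)$ exceeds the concentration level, and is attained, on every Lipschitz domain and for every $1<p\le N$, which is the range where the Lorentz functional is a norm. On balls the same holds for every $1<p<\infty$. The case $p=N$ is the theorem of Carleson--Chang \cite{CC}, Flucher \cite{Flucher} and Lin \cite{Lin}. For $p<N$ some regularity of the boundary is necessary: by removing from a ball a set of zero $N$-capacity we obtain a domain with no extremal.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $\Omega$ be a bounded domain in $\R^N$, $N\ge2$. We write $V_N$ for the volume of the unit ball, $c_N=NV_N^{1/N}$ for the isoperimetric constant, and $q'=q/(q-1)$. In the sharp form due to Moser \cite{Moser}, the inequality of Trudinger \cite{Trudinger} reads
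\begin{equation}\label{eq:Moser}
\sup_{u\in W^{1,N}_0(\Omega),\ \|\nabla u\|_N\le1}\int_\Omega e^{\alpha|u|^{N'}}\dd x\;
\begin{cases}<\infty,&\text{if }\alpha\le c_N^{N'},\\ =\infty,&\text{if }\alpha>c_N^{N'}.\end{cases}
\end{equation}
At the critical value of $\alpha$ the functional is not weakly continuous, and yet the supremum is a maximum. Carleson and Chang \cite{CC} discovered this for balls. Their result was carried over to nearly circular planar domains by Struwe \cite{Struwe}, to general planar domains by Flucher \cite{Flucher}, to domains of any dimension by Lin \cite{Lin}, and to compact manifolds by Li \cite{Li}.

The subject of this paper is the same question in the scale of Lorentz spaces. For $1<p<\infty$ let
\[
\|f\|_{N,p}=\Big(\int_0^\infty\big(s^{1/N}f^*(s)\big)^p\frac{\dd s}s\Big)^{1/p},
\]
where $f^*$ is the decreasing rearrangement of $|f|$. This functional is a norm if $p\le N$, and is only equivalent to a norm if $p>N$. Let $W^1_0L^{N,p}(\Omega)$ be the completion of $C_0^\infty(\Omega)$ under $\|\nabla u\|_{N,p}$. Its elements are exponentially integrable with power $p'$ (see Brezis and Wainger \cite{BW}), and Alvino, Ferone and Trombetti \cite{AFT} found the sharp inequality in 1996:
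\begin{equation}\label{eq:AFT}
\sup_{u\in W^1_0L^{N,p}(\Omega),\ \|\nabla u\|_{N,p}\le1}\int_\Omega e^{\alpha|u|^{p'}}\dd x\;
\begin{cases}<\infty,&\text{if }\alpha\le c_N^{p'},\\ =\infty,&\text{if }\alpha>c_N^{p'}.\end{cases}
\end{equation}
For $p=N$ this is \eqref{eq:Moser}. Versions for higher derivatives and for unbounded domains are in \cite{Alberico,CT}, and a concentration-compactness principle is in \cite{Cerny}. We denote by $\MT_{N,p}(\Omega)$ the supremum in \eqref{eq:AFT} for $\alpha=c_N^{p'}$, and we define the concentration level by
\[
\Sigma_{N,p}(\Omega)=\sup\Big\{\limsup_{k\to\infty}\int_\Omega e^{|c_Nu_k|^{p'}}\dd x:\ \|\nabla u_k\|_{N,p}\le1,\ u_k\rightharpoonup0\text{ in }W^1_0L^{N,p}(\Omega)\Big\}.
\]

To our knowledge, the existence of extremals for $\MT_{N,p}(\Omega)$ has remained open for $p\ne N$. The closest result is that of Hudson and Leckband \cite{HL}, who proved that Moser's one-dimensional problem has an extremal for every real exponent $p>1$; Li and Sun \cite{LS} recently gave another proof. That problem concerns radial functions on a ball with $\int|\nabla u|^p|x|^{p-N}\dd x$ prescribed. For $p\neq N$ this integral, suitably normalized, equals $\|\nabla u\|_{N,p}^p$ only when $|\nabla u|$ is radially nonincreasing, so the two problems differ even on a ball. On other domains, the arguments of \cite{Flucher,Lin,Li} rest on the Green function of the $N$-Laplacian and its expansion at the pole. The Lorentz energy is nonlocal, and we know of no such expansion for it, nor of a formula for $\Sigma_{N,p}(\Omega)$.

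We shall assume that, for some $c_\Omega>0$,
\begin{equation}\label{eq:density}
|B(x,r)\setminus\Omega|\ge c_\Omega r^N\quad\text{for all }x\notin\Omega\text{ and }r>0.
\end{equation}
Every bounded Lipschitz domain satisfies \eqref{eq:density}. Our main estimate is the following.

\begin{theorem}\label{thm:gap}
Let $N\ge2$, and assume that either
\begin{itemize}
\item[(i)] $1<p\le N$ and $\Omega$ is a bounded domain satisfying \eqref{eq:density}, or
\item[(ii)] $1<p<\infty$ and $\Omega$ is a ball.
\end{itemize}
Then $\MT_{N,p}(\Omega)>\Sigma_{N,p}(\Omega)$.
\end{theorem}

From this gap we obtain extremals.

\begin{theorem}\label{thm:attain}
Under either \textup{(i)} or \textup{(ii)}, the supremum $\MT_{N,p}(\Omega)$ is attained.
\end{theorem}

Hypothesis \eqref{eq:density} cannot simply be dropped.

\begin{theorem}\label{thm:counter}
Let $1<p<N$ and let $B\subset\R^N$ be a ball. There is a relatively closed set $K\subset B$ of zero $N$-capacity such that $\MT_{N,p}(B\setminus K)$ equals $\Sigma_{N,p}(B)$ and is not attained.
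\end{theorem}

Nothing of this kind can happen for $p=N$, since removing $K$ does not change $W_0^{1,N}(B)$.

Our strategy resembles in one respect that of de Oliveira, do \'O and Ponciano \cite{OOP} and de Oliveira \cite{O}, who treat radial functions with logarithmic weights. They use the monotonicity of Nguyen \cite{Nguyen} to bound the supremum from below by the functional that appears at the degenerate end of a one-parameter family, and they need a test profile only for that limiting functional. Here the parameter is the height $a$ of concentration. If $v=a^{1/p}|u|$, then
\[
|u|^{p'}=a+\frac{(1+\varepsilon(v-a))^{p'}-1}{\varepsilon}\quad\text{with }\varepsilon=\frac1a,
\]
and the quotient decreases to $p'(v-a)$ as $\varepsilon\downarrow0$. This yields a lower bound for the supremum by a limiting functional $Z$ of Onofri type, with a gain of order $1/a$ (Proposition~\ref{prop:gain}). The use of such a functional to bound concentrating sequences from above goes back to \cite{CC}.

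Unlike in \cite{OOP}, there is no explicit number to beat, and we do not write down an explicit profile. The new step is to make the test function out of a concentrating function, by cutting out most of its logarithmic neck. We show that the height can be reduced to a bounded value of order $L$ at a cost $o(1/L)$ in $Z$, which is less than the gain. No Euler--Lagrange equation or Green function of $\Omega$ is used.

\begin{remark}
For $p>N$ the constraint in \eqref{eq:AFT} is not convex, and oscillation of the gradients is a second possible obstruction. We overcome it only on balls. The case of $p>N$ on other domains is not settled here.
\end{remark}

Section~\ref{sec:limit} compares the supremum and the concentration level with the limiting functional. Section~\ref{sec:test} constructs the test function. Theorems~\ref{thm:gap}--\ref{thm:counter} are proved in Section~\ref{sec:proofs}.

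\section{The limiting functional}\label{sec:limit}

In this section $1<p<\infty$ and $\Omega$ is any bounded domain. Since $\|\nabla u\|_{N,p}$ is invariant under dilations, we assume from now on that $|\Omega|=1$. Functions are extended by zero outside $\Omega$. Set
\[
g_u=\frac{|\nabla u|}{c_N},\qquad W(s)=s^{\frac pN-1},\qquad E(u)=\int_0^\infty (g_u^*)^pW\dd s,\qquad J(u)=\int_\Omega e^{|u|^{p'}}\dd x .
\]
Then $S:=\MT_{N,p}(\Omega)=\sup\{J(u):E(u)\le1\}>1$. On bounded sequences, weak convergence is equivalent to convergence in $L^1(\Omega)$. We also put
\[
s(x)=V_N|x|^N,\qquad \Gamma(x)=-\log s(x),\qquad B_t=\{\Gamma>t\}.
\]
Thus $B_t$ is the ball of \emph{measure} $e^{-t}$ centered at the origin, and $g_\Gamma=s(x)^{-1/N}$.

Besides the Hardy--Littlewood inequality and its consequence $\|f_1^*-f_2^*\|_2\le\|f_1-f_2\|_2$, we use two facts on rearrangements. The first is Ryff's theorem \cite[Chapter~2, Section~7]{BS}: if $f\ge0$ is measurable on a set $D$ of finite measure, then $f=f^*\circ\rho$ for a measure preserving map $\rho:D\to(0,|D|)$. The second is the P\'olya--Szeg\H o principle in the following form (see \cite{CP}): $u^*$ is locally absolutely continuous, and $h_u(s)=-s^{1/N'}(u^*)'(s)$ satisfies $\int_0^rh_u^*\le\int_0^rg_u^*$ for all $r>0$. Hence
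\begin{equation}\label{eq:PS}
u^*(s)=\int_s^1h_u(r)r^{-1/N'}\dd r\quad\text{and}\quad\int_0^\infty h_u\sigma\dd r\le\int_0^\infty g_u^*\sigma^*\dd r\quad\text{for all }\sigma\ge0.
\end{equation}
For $\tau>0$ let $\gamma_u(\tau)=e^{-\tau/N}g_u^*(e^{-\tau})$ and $k_t(\tau)=\min\{1,e^{(t-\tau)/N'}\}$. Then $\int_0^\infty\gamma_u^p=E(u)$ and $\int_0^\infty k_t^{p'}=t+C_0$, where $C_0=N'/p'$. From \eqref{eq:PS},
\begin{equation}\label{eq:radial}
u^*(e^{-t})\le\int_0^1\frac{g_u^*(r)\dd r}{(r+e^{-t})^{1/N'}}\le\int_0^\infty\gamma_uk_t\dd\tau\le E(u)^{1/p}(t+C_0)^{1/p'},\qquad t\ge0.
\end{equation}

The letters $C,c$ denote positive constants. They may depend on $N$, $p$, the number $\Lambda$ in Definition~\ref{def:peak} and, from Lemma~\ref{lem:center} on, the domain. The first lemma is a variant of an argument of Adams \cite{Adams}.

\begin{lemma}\label{lem:two}
Let $E(u)\le1$ and $F(t)=t-u^*(e^{-t})^{p'}$, so that $F\ge-C_0$ and $J(u)=\int_0^\infty e^{-F}\dd t$. Then
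\begin{equation}\label{eq:two}
\max\{F(t_1),F(t_2),1\}\ge c\min\{t_1,t_2-t_1\}\quad\text{for }0<t_1<t_2,
\end{equation}
and
\begin{equation}\label{eq:tail}
\int_{\{F>\lambda\}}e^{-F}\dd t\le Ce^{-\lambda/2}\quad\text{for }\lambda\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be the left-hand side of \eqref{eq:two} and $x=(t_2-t_1)/t_1$. Suppose that $\lambda\le\varepsilon t_1\min\{1,x\}$ with $\varepsilon\le\frac12$, and let $z^p=t_1\int_{t_1}^\infty\gamma_u^p$. Splitting $\int\gamma_uk_{t_1}$ at $t_1$ and using H\"older's inequality, we find
\[
t_1-\lambda\le t_1^{1/p}u^*(e^{-t_1})\le t_1(1-z^p/t_1)^{1/p}+Cz\le t_1-z^p/p+Cz.
\]
Hence $z^p\le C\lambda$. Splitting $\int\gamma_uk_{t_2}$ at $t_1$ gives
\[
(t_2-\lambda)^{1/p'}\le t_1^{1/p'}+zt_1^{-1/p}(t_2-t_1+C_0)^{1/p'}.
\]
Since $t_2-t_1\ge2\lambda\ge2$, it follows that $(1+x/2)^{1/p'}-1\le C(\varepsilon\min\{1,x\})^{1/p}x^{1/p'}$. For small $\varepsilon$ this fails for every $x>0$, which proves \eqref{eq:two}.

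By \eqref{eq:two}, for $r\ge1$ the set $\{F\le r\}\setminus[0,Cr]$ has diameter at most $Cr$. So $|\{F\le r\}|\le Cr$, and the integral in \eqref{eq:tail} is at most $\int_\lambda^\infty Cre^{-r}\dd r$.
\end{proof}

\begin{definition}\label{def:peak}
Let $a,\Lambda\ge1$. A $\Lambda$-\emph{peak of height} $a$ is a function $0\le v\in W_0^1L^{N,p}(\Omega)$ with $E(v)\le a$ and $v^*(e^{-a-\Lambda})\ge a-\Lambda$.
\end{definition}

\begin{lemma}\label{lem:peak}
If $v$ is a $\Lambda$-peak of height $a$, then for all $s>0$ and $t\geq0$
\begin{gather}
g_v^*(s)\le Cs^{-1/N},\qquad\int_0^{e^{-a}}(g_v^*)^pW\dd s\le C,\qquad v^*(s)-v^*(es)\le C,\label{eq:peak1}\\
v^*(e^{-a})\ge a-C,\qquad v^*(e^{-t})\le a+\frac{t-a+C_0}{p'}.\label{eq:peak2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_v$ and $k=k_{a+\Lambda}$. By \eqref{eq:radial},
\[
\int_0^\infty\big(\gamma^p-p\gamma k+(p-1)k^{p'}\big)\dd\tau\le a-p(a-\Lambda)+(p-1)(a+\Lambda+C_0)\le C.
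\]
The integrand is nonnegative and at least $\frac12\gamma^p-Ck^{p'}$. Hence $\int_I\gamma^p\le C$ when $I=(a,\infty)$ and when $I$ has length one. Since $e^{\tau/N}\gamma(\tau)$ is nondecreasing, $\gamma\le C$. This gives the first two bounds in \eqref{eq:peak1}. By \eqref{eq:PS}, $v^*(s)-v^*(es)\le s^{-1/N'}\int_0^{es}g_v^*\le C$, and so $v^*(e^{-a})\ge a-C$. The last bound follows from \eqref{eq:radial} and Young's inequality.
\end{proof}

The limiting functional, and its localized version for a peak of height $a\ge L$, are
\[
Z(v)=\int_\Omega e^{p'|v|-(p'-1)E(v)}\dd x,\qquad Z_L(v)=\int_0^{e^{L-a}}e^{p'v^*-(p'-1)a}\dd s.
\]
They are tied to $J$ as follows. If $v=a^{1/p}|u|$, then
\begin{equation}\label{eq:young}
|u|^{p'}=p'v-(p'-1)a+a\,\phi(v/a),\quad\text{where }\phi(x)=x^{p'}-1-p'(x-1)\ge0.
\end{equation}
In particular $Z_L(v)\le S$.

\begin{lemma}\label{lem:alt}
Let $E(u_k)\le1$ and $u_k\to u$ in $L^1(\Omega)$. Along a subsequence, one of the following holds.
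\begin{itemize}
\item[(a)] $J(u_k)\to J(u)$.
\item[(b)] $u=0$, and there are $\Lambda$ and $a_k\to\infty$ such that $v_k=a_k^{1/p}|u_k|$ is a $\Lambda$-peak of height $a_k$ and, uniformly for $L$ in bounded subsets of $[1,\infty)$,
\begin{equation}\label{eq:upper}
J(u_k)\le1+Z_L(v_k)+Ce^{-cL}+o(1).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $F_k$ be associated with $u_k$ as in Lemma~\ref{lem:two}. We may assume that $u_k^*\to u^*$ almost everywhere. By \eqref{eq:two}, each set $\{F_k\le\lambda\}$ is bounded. If for every $\lambda$ these sets are bounded uniformly in $k$, then \eqref{eq:tail} and bounded convergence give (a).

Otherwise $F_k(a_k)\le\Lambda$ along a subsequence, for some $\Lambda\geq1$ and $a_k\to\infty$. Then $v_k^*(e^{-a_k})\ge a_k-\Lambda$, so $v_k$ is a peak. By \eqref{eq:peak1}, $u_k^*(e^{-t})\le C(t+1)a_k^{-1/p}\to0$, and $u=0$. By \eqref{eq:two}, $F_k(t)\ge c\min\{t,a_k-t\}-C$ on $(0,a_k)$. Therefore
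\[
\int_0^{a_k/2}e^{-F_k}\dd t\to1\quad\text{and}\quad\int_{a_k/2}^{a_k-L}e^{-F_k}\dd t\le Ce^{-cL}.
\]
The set $\{F_k>L\}$ contributes at most $Ce^{-L/2}$. On the remaining set $\{t\ge a_k-L,\ F_k\le L\}$ we have $t\le a_k+CL$ for large $k$, again by \eqref{eq:two}. There $|v_k^*(e^{-t})-a_k|\le CL$, so the last term in \eqref{eq:young} tends to zero uniformly. This set thus contributes at most $(1+o(1))Z_L(v_k)$.
\end{proof}

In the opposite direction there is a gain.

\begin{proposition}\label{prop:gain}
For every $z>0$ there are $a_0,c_0>0$, depending only on $N,p,z$, such that
\[
S\ge1+Z(v)+\frac{c_0}{E(v)}\quad\text{whenever }E(v)\ge a_0\text{ and }Z(v)\ge z.
\]
\end{proposition}

\begin{proof}
We may assume that $v\ge0$. Let $a=E(v)$, $u=a^{-1/p}v$ and $y=p'v-(p'-1)a$. For large $a$, split $\Omega$ into
\[
D_0=\{v<\tfrac a{2p}\},\qquad D_1=\{v\ge\tfrac a{2p},\ |v-a|\ge1\},\qquad D_2=\{|v-a|<1\}.
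\]
On $D_0$ we have $y\le-(p'-1)a/2$, and $|\Omega\setminus D_0|\le Ce^{-ca}$ by \eqref{eq:radial}. On $D_1$ we have $a\phi(v/a)\ge c/a$. Hence \eqref{eq:young} gives
\[
S-Z(v)\ge\int_\Omega\big(e^{u^{p'}}-e^y\big)\dd x\ge1-Ce^{-ca}+\frac ca\int_{D_1}e^y\dd x.
\]
It suffices to bound the last integral from below. If it is less than $z/4$ and $a$ is large, then $\int_{D_2}e^y\ge z/2$, so $|D_2|\ge\frac z2e^{-a-p'}$. Thus $v$ is a $\Lambda$-peak of height $a$, with $\Lambda$ depending only on $z$ and $p$. Let $t_*=a-C_0-p'$. By Lemma~\ref{lem:peak}, $a-C\le v^*(e^{-t})\le a-1$ for $t\in[t_*-1,t_*]$. So $\int_{D_1}e^y\ge c$ in this case too.
\end{proof}

\section{The test function}\label{sec:test}

In this section $v$ is a Lipschitz $\Lambda$-peak of large height $a$. For $0\le b\le2a/3$ we cut $v$ at the level $\ell=v^*(e^{-b})$ and set
\[
Y=(v-\ell)_+,\qquad v_o=\min\{v,\ell\},\qquad R_b(v)=E(v)-E(Y)-p\ell+(p-1)b.
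\]
Note that $R_0(v)=0$. The pieces $Y$ and $v_o$ are shortened separately.

\begin{definition}\label{def:base}
A \emph{base of length} $T$ in a domain $\Omega'$ of measure one is a Lipschitz function $G$ on $\R^N$ that vanishes outside $\Omega'$, equals a constant $\ell_G$ on a ball of measure $e^{-T}$ contained in $\Omega'$, and satisfies $g_G\le e^{T/N}$. We set
\[
E_T(G)=\int_0^\infty g_G^*(s)^p\,W(s+e^{-T})\dd s,\qquad R(G)=E_T(G)-p\ell_G+(p-1)T.
\]
\end{definition}

For instance, in the ball $B_0$,
\begin{equation}\label{eq:ballbase}
G=\min\{\Gamma_+,T\}\quad\text{is a base with }E_T(G)=T\text{ and }R(G)=0.
\end{equation}
The next lemma shortens $Y$ and places it on a base. The passage to a Gibbs measure in its proof is also the first step of the duality in \cite{LS}.

\begin{lemma}\label{lem:top}
Let $1<p<\infty$. There is a constant $D\ge3$ with the following property. If $1\le L\le a/(3D)$ and $G$ is a base of length $T$ in $\Omega'$, then some $\tilde v\in W_0^1L^{N,p}(\Omega')$ satisfies $L\le E(\tilde v)\le CL+E_T(G)$ and
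\begin{equation}\label{eq:top}
\log Z(\tilde v)\ge\log Z_L(v)+(p'-1)\big(R_b(v)-R(G)\big)-Ce^{-L}.
\end{equation}
\end{lemma}

\begin{proof}
Write $s_j=e^{jL-a}$, so that $s_D\le e^{-b}$, and $g=g_Y^*\le g_v^*$. On $(0,e^{-b})$ we have $Y^*=v^*-\ell$. By Lemma~\ref{lem:peak} and \eqref{eq:PS},
\[
\frac{(D-1)L}{p'}-C\le Y^*(s_0)-Y^*(s_{D-1})\le\int_0^{s_{D-1}}\frac{g(r)\dd r}{(r+s_0)^{1/N'}}\le CL+Ng(s_2)s_{D-1}^{1/N},
\]
with $C$ independent of $D$. We fix $D$ so large that this forces
\begin{equation}\label{eq:glow}
g(s_2)\ge s_{D-1}^{-1/N}.
\end{equation}

Let $\nu$ be the probability measure on $(0,s_1)$ with density proportional to $e^{p'Y^*}$. Let $\sigma(s)=s^{-1/N'}\nu((0,s))$ on $(0,e^{-b})$, and let $\sigma_0$ be its restriction to $(0,s_2)$. We have $\sigma\le s^{-1/N'}$, with equality on $(s_1,e^{-b})$. Consequently
\[
\sigma^*\le s^{-1/N'},\qquad\sigma^*\le\max\{\sigma_0^*,s_2^{-1/N'}\},\qquad\sigma_0^*\ge s_2^{-1/N'}\ \text{ on }(0,s_2-s_1).
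\]
Moreover $s_2^{-1/N'}\int_{s_2-s_1}^{s_2}g\le Ce^{-L}$ by \eqref{eq:peak1}. Fubini's theorem and \eqref{eq:PS} now give
\begin{equation}\label{eq:Ynu}
\int Y^*\dd\nu=\int h_Y\sigma\dd s\le\int_0^{s_2}g\sigma_0^*\dd s+\int_{s_2}^{e^{-b}}g\,s^{-1/N'}\dd s+Ce^{-L}.
\end{equation}

Write $\sigma_0=\sigma_0^*\circ\rho$ by Ryff's theorem, and define
\[
h=g\circ\rho\ \text{ on }(0,s_2),\qquad h=\min\{g(s_2),s^{-1/N}\}\ \text{ on }(s_2,s_D),\qquad H(s)=\int_s^{s_D}\frac{h(r)}{r^{1/N'}}\dd r.
\]
Then $h^*=g$ on $(0,s_2)$, $h^*=h$ on $(s_2,s_D)$, and
\begin{equation}\label{eq:Hnu}
\int H\dd\nu=\int_0^{s_2}g\sigma_0^*\dd s+\int_{s_2}^{s_D}h\,s^{-1/N'}\dd s.
\end{equation}
Let $U(x)=H(s_Ds(x))$ on $B_0$ and $U=0$ elsewhere. This function is Lipschitz, and $E(U)=\int (h^*)^pW$. By \eqref{eq:glow}, $h=s^{-1/N}$ on $(s_{D-1},s_D)$ and $g_U\ge1$ on $B_0$. Together with \eqref{eq:peak1}, this gives $L\le E(U)\le CL$.

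The function $\Phi(x)=x^p-px+p-1$ is nonnegative on $[0,\infty)$, and decreases to zero on $[0,1]$. Hence $\Phi(s^{1/N}h)\le\Phi(s^{1/N}g)$ on $(s_2,s_D)$. Since
\[
x^pW(s)-p\,xs^{-1/N'}=\frac{\Phi(s^{1/N}x)-(p-1)}s,
\]
we deduce from \eqref{eq:Ynu} and \eqref{eq:Hnu} that
\[
E(U)-p\int H\dd\nu\le E(Y)-p\int Y^*\dd\nu+(p-1)\log\frac{e^{-b}}{s_D}+Ce^{-L}.
\]
By Jensen's inequality, $\log\int_0^{s_1}e^{p'H}\ge\log\int_0^{s_1}e^{p'Y^*}+p'\int(H-Y^*)\dd\nu$. Using $(p-1)(p'-1)=1$ and $E(v)\le a$, we obtain
\begin{equation}\label{eq:U}
\begin{aligned}
\log\int_{B_0}e^{p'U}\dd x-(p'-1)E(U)&\ge b+\log\int_0^{s_1}e^{p'Y^*}\dd s-(p'-1)E(Y)-Ce^{-L}\\
&\ge\log Z_L(v)+(p'-1)R_b(v)-Ce^{-L}.
\end{aligned}
\end{equation}

Finally, translate so that $G=\ell_G$ on $B_T$, and let $\tilde v(x)=G(x)+U(e^{T/N}x)$. Then $g_{\tilde v}\ge e^{T/N}$ on $B_T$ and $g_{\tilde v}\le e^{T/N}$ elsewhere. Therefore $E(\tilde v)=E(U)+E_T(G)$. Integrating only over $B_T$, we see that $\log Z(\tilde v)+(p'-1)R(G)$ is at least the left-hand side of \eqref{eq:U}.
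\end{proof}

It remains to find a short base with $R(G)$ hardly larger than $R_b(v)$. For the rest of this section we assume that $1<p\le N$, so that $W$ is nonincreasing, and that \eqref{eq:density} holds. Let
\[
\hat x=\frac x{|x|},\qquad\dd\mu=\frac{\dd x}{s(x)},\qquad\xi_f=-\frac{s(x)^{1/N}\nabla f}{c_N},
\]
and let $\av ft$ be the mean of $f$ over $\partial B_t$. Then $\xi_\Gamma=\hat x$, $|\xi_f|^p\dd\mu=g_f^pW(s(x))\dd x$, $|\xi_f|^N\dd\mu=g_f^N\dd x$, and for $t<t'$
\begin{equation}\label{eq:means}
\mu(B_t\setminus B_{t'})=t'-t,\qquad\av f{t'}-\av ft=\int_{B_t\setminus B_{t'}}\xi_f\cdot\hat x\dd\mu.
\end{equation}

\begin{lemma}\label{lem:center}
There are constants $t_0,t_1>0$ such that, for large $a$ and after a translation, $B_{t_1}\subset\Omega\subset B_{-t_0}$ and
\begin{equation}\label{eq:close}
\int_{B_{-t_0}\setminus B_a}\big(|\xi_v-\hat x|^2+|\xi_v-\hat x|^N\big)\dd\mu\le C.
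\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B_a$, and let $\bar v(x)$ be the mean of $v$ over $\partial B(x,r)$. Then
\[
|v(x)-\bar v(x)|\le C\int_{B(x,r)}g_v(y)|x-y|^{1-N}\dd y.
\]
By \eqref{eq:peak1}, $\|(g_v-e^{a/N})_+\|_1\le Ce^{-a/N'}$. So $|v-\bar v|\le C+f$ with $\|f\|_1\le Ce^{-a}$. Since $v\ge a-C$ on a set of measure at least $e^{-a}$, we have $\bar v\ge a-C$ at some point of $\Omega$. Take that point as the origin. Then $\Omega\subset B_{-t_0}$, with $t_0$ determined by the diameter of $\Omega$.

Write $\xi=\xi_v$ and $\Psi=|\xi|^p-p\,\xi\cdot\hat x+p-1\ge0$. By the Hardy--Littlewood inequality, $X:=E(v)-\int|\xi|^p\dd\mu\ge0$. From \eqref{eq:means},
\begin{equation}\label{eq:calib}
X+\int_{B_{-t_0}\setminus B_a}\Psi\dd\mu\le a-p\av va+(p-1)(a+t_0)\le C.
\end{equation}
For any fixed $M$ we have $\Psi\ge c_M|\xi-\hat x|^2$ where $|\xi|\le M$. So \eqref{eq:close} follows once we bound $\int|\xi|^N\dd\mu$ over the part of $B_{-t_0}\setminus B_a$ where $|\xi|$ is large. For $p=N$ that bound is contained in \eqref{eq:calib}.

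Let $p<N$. By \eqref{eq:peak1}, $m(\lambda):=|\{g_v>\lambda\}|\le C_1\lambda^{-N}$. Put $A_\lambda=\{g_v>\lambda,\ s(x)>2C_1\lambda^{-N}\}$. Then
\[
\int_{\{g_v>\lambda\}}W(s(x))\dd x\le\int_0^{m(\lambda)-|A_\lambda|}W\dd s+|A_\lambda|W(2C_1\lambda^{-N})\le\int_0^{m(\lambda)}W\dd s-c\lambda^{N-p}|A_\lambda|.
\]
Integrating against $p\lambda^{p-1}\dd\lambda$, we get
\[
X\ge c\int_0^\infty\lambda^{N-1}|A_\lambda|\dd\lambda=\frac cN\int\big(|\xi|^N-2C_1\big)_+\dd\mu.
\]
This completes the proof of \eqref{eq:close}.

Suppose now that $0\le t\le a$ and $B_{t+1}\not\subset\Omega$. By \eqref{eq:density}, $v$ vanishes on a fixed fraction of $B_t$. The Poincar\'e and trace inequalities and \eqref{eq:peak1} give $\av vt\le Ce^{t/N'}\int_{B_t}g_v\le C$. But $\av vt\ge t+t_0-C(t+t_0)^{1/2}$ by \eqref{eq:means} and \eqref{eq:close}. Hence $t\le C$, which gives $t_1$.
\end{proof}

We keep this choice of origin. In the next two lemmas, $o(1)$ refers to any sequence of Lipschitz $\Lambda$-peaks with $a\to\infty$.

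\begin{lemma}\label{lem:b}
One can choose $b\in[a/3,2a/3]$ so that $\av{v_o}b\ge\ell-o(1)$.
\end{lemma}

\begin{proof}
Choose $b$ so that the part of the integral \eqref{eq:close} over $B_{b-\sqrt a}\setminus B_{b+\sqrt a}$ is at most $C/\sqrt a$. By Poincar\'e's inequality, $v(e^{-b/N}\,\cdot)-\av vb\to\Gamma$ in $W^{1,N}_{\rm loc}(\R^N\setminus\{0\})$. Hence $\av{|v-\av vb|}b\to0$ and, for fixed $\varepsilon>0$ and $j_0\ge1$,
\[
e^b\big|\{v>\av vb+\varepsilon\}\cap B_{b-j_0}\big|\to e^{-\varepsilon}.
\]
Let $j_0$ be large, and let $j\ge j_0$ with $b-j>-t_0$. By \eqref{eq:means} and \eqref{eq:close}, $\av vb-\av v{b-j}\ge j/2$, and $\|\nabla v\|_N\le C$ on the annulus $B_{b-j-1}\setminus B_{b-j}$. By Trudinger's inequality on that annulus, the part of it where $v>\av vb$ has measure at most $Ce^{j-b}e^{-cj^{N'}}$. Summing over $j\ge j_0$, with $j_0$ large in terms of $\varepsilon$, we find $|\{v>\av vb+\varepsilon\}|<e^{-b}$ for large $a$. Thus $\ell\le\av vb+\varepsilon$, and $\ell-\av{v_o}b=\av{(\ell-v)_+}b\le\varepsilon+o(1)$.
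\end{proof}

We shall use Lipschitz truncation \cite{AF}, at a level chosen by averaging as in \cite{DMS}. Let $\mathcal M$ be the centered maximal operator, let $f$ be Lipschitz and zero outside $\Omega$, and let $\lambda>0$. Then there is a Lipschitz function $\tilde f$, zero outside $\Omega$, with
\begin{equation}\label{eq:trunc}
g_{\tilde f}\le C_2\lambda,\qquad\tilde f=f\ \text{ on }\{\mathcal Mg_f\le\lambda/4\},
\end{equation}
where $C_2$ depends only on $\Omega$. Indeed, $|f(x)-f(y)|\le C|x-y|(\mathcal Mg_f(x)+\mathcal Mg_f(y))$, and \eqref{eq:density} gives $|f(x)|\le C\operatorname{dist}(x,\R^N\setminus\Omega)\mathcal Mg_f(x)$. So $f$ is $C\lambda$-Lipschitz on $\{\mathcal Mg_f\le\lambda/4\}\cup(\R^N\setminus\Omega)$, and we extend it from that set.

\begin{lemma}\label{lem:base}
Let $b$ be as in Lemma~\ref{lem:b}. For every $\varepsilon\in(0,1)$ and every large $L_0$ there is $L_1>L_0$ with the following property. For large $a$ there are $L\in[L_0,L_1]$ and a base $G$ in $\Omega$, of some length $T$, such that
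\[
E_T(G)\le CL\quad\text{and}\quad R(G)\le R_b(v)+\frac{C\varepsilon}L+o(1).
\]
The constant $C$ does not depend on $\varepsilon$, $L_0$ or $L_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $L$.} Fix $\kappa\ge2$ with $e^{\kappa/N}\ge\max\{4,e^{2/N}+C_2\}$. We take $L_0>t_1+\kappa$ and $a>4(L_1+\kappa)$. Let
\[
w=v_o-(\Gamma-t_1)_+,\qquad\eta=\xi_w.
\]
Then $w=0$ outside $\Omega$. Since $\mu(\{v>\ell\}\setminus B_{a/4})\le e^{a/4-b}\le1$, \eqref{eq:close} gives
\begin{equation}\label{eq:eta}
\int_{\R^N\setminus B_{a/4}}\big(|\eta|^2+|\eta|^N\big)\dd\mu\le C.
\end{equation}
For $L\in[L_0,L_1]$ put $\lambda=e^{L/N}$ and
\[
d(L)=\int_{B_{L-\kappa}\setminus B_{L+\kappa}}\big(|\eta|^2+|\eta|^N\big)\dd\mu+\lambda^{N-1}\int_{\{g_w>\lambda/8\}\setminus B_{a/4}}g_w\dd x.
\]
By \eqref{eq:eta} and Fubini's theorem, $\int_{L_0}^{L_1}d(L)\dd L\le C$. If $\varepsilon\log(L_1/L_0)$ exceeds this constant, there is $L\in[L_0,L_1]$ with $d:=d(L)\le\varepsilon/L$. Fix such an $L$, and set $T=L+\kappa$ and $A=B_L\setminus B_T$.

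\emph{Step 2: the base.} Let $\chi=\min\{1,(L+1-\Gamma)_+\}$ and $f=\av wL+\chi(w-\av wL)$. Thus $f=w$ outside $B_L$, and $f$ is constant on $B_{L+1}$. Poincar\'e's inequality on $B_L\setminus B_{L+1}$ gives
\begin{equation}\label{eq:f}
\int_{B_{L-\kappa}}\big(|\xi_f|^2+|\xi_f|^N\big)\dd\mu\le Cd,\quad\text{and hence}\quad\lambda^{N-1}\int_{\{g_f>\lambda/8\}}g_f\dd x\le Cd.
\end{equation}
By the weak type maximal inequality, $\mathcal O=\{\mathcal Mg_f>\lambda/4\}$ satisfies
\begin{equation}\label{eq:bad}
|\mathcal O|\le Ce^{-L}d.
\end{equation}
A ball centered in $B_{L+2}$ that leaves $B_{L+1}$ has measure at least $ce^{-L}$. So $\mathcal Mg_f\le\lambda/8+C\lambda d$ on $B_{L+2}$, and $\mathcal O\cap B_{L+2}=\emptyset$ if $L_0$ is large. With $\tilde f$ as in \eqref{eq:trunc}, define
\[
G=\min\{(\Gamma-t_1)_+,T-t_1\}+\tilde f.
\]
By the choice of $\kappa$, $G$ is a base of length $T$, and $\ell_G=T-t_1+\av wL$. It equals $v_o$ outside $B_L\cup\mathcal O$. By \eqref{eq:eta}--\eqref{eq:bad}, $\|g_{\tilde f}\|_N\le C$. Thus $g_G^*(s)\le\min\{Cs^{-1/N},e^{T/N}\}$, and $E_T(G)\le CL$.

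Let $\tilde\eta=\xi_{\tilde f}$. It is bounded on $B_{L-\kappa}$, and equals $\xi_f$ almost everywhere outside $\mathcal O$. By \eqref{eq:means}, $\int_A\xi_f\cdot\hat x\dd\mu=0$. So \eqref{eq:f}, \eqref{eq:bad} and the Cauchy--Schwarz inequality on $A\cap\mathcal O$ yield
\begin{equation}\label{eq:etatilde}
\int_{B_{L-\kappa}}|\tilde\eta|^2\dd\mu\le Cd,\qquad\Big|\int_A\tilde\eta\cdot\hat x\dd\mu\Big|\le Cd.
\end{equation}

\emph{Step 3: the rearrangement of $g_G$.} Let $P=B_{-t_0}\setminus B_T$. By Ryff's theorem there is a measure preserving map $\rho:P\to(e^{-T},e^{t_0})$ with $g_G=g_G^*(\rho-e^{-T})$. Then $E_T(G)=\int_Pg_G^pW(\rho)\dd x$. Let $\omega=W(\rho)/W(s(x))$, which is bounded on $A$. We claim that
\begin{equation}\label{eq:omega}
\int_A|\omega-1|^2\dd\mu\le Cd.
\end{equation}
Consider on $P$ the functions
\[
f_1=\max\{g_G,\lambda/2\},\qquad f_2=\max\{s(x)^{-1/N},\lambda/2\},\qquad f_3=\max\{\rho^{-1/N},\lambda/2\}.
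\]
We have $f_1=f_1^*(\rho-e^{-T})$ and $f_3=f_2^*(\rho-e^{-T})$. Hence $\|f_1-f_3\|_2\le\|f_1-f_2\|_2$, and so $\|f_2-f_3\|_2\le2\|f_1-f_2\|_2$. On $P\cap B_{L-\kappa}$ we have $|f_1-f_2|\le g_{\tilde f}$. Outside $B_{L-\kappa}\cup\mathcal O$, both $s(x)^{-1/N}$ and $g_{\tilde f}$ are at most $\lambda/4$, so $f_1=f_2$. On $\mathcal O$ we have $|f_1-f_2|\le C\lambda$. By \eqref{eq:bad} and \eqref{eq:etatilde}, $\|f_1-f_2\|_2^2\le C\lambda^2e^{-L}d$. Finally, on $A$ we have $\lambda\le s(x)^{-1/N}\le C\lambda$ and $\rho^{-1/N}\le C\lambda$, whence $|\omega-1|\le C\lambda^{-1}|f_2-f_3|$. This proves \eqref{eq:omega}.

\emph{Step 4: comparison of the energies.} Extend $\rho$ by $\rho=s(x)$ on $B_T\setminus B_b$. The function equal to $g_Y^*$ on $(0,e^{-b})$ and to $g_{v_o}^*(s-e^{-b})$ for $s>e^{-b}$ is equimeasurable with $g_v$. Two applications of the Hardy--Littlewood inequality give
\[
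E(v)-E(Y)\ge\int_0^\infty g_{v_o}^*(s)^pW(s+e^{-b})\dd s\ge\int_Pg_{v_o}^pW(\rho)\dd x+\int_{B_T\setminus B_b}|\xi_{v_o}|^p\dd\mu.
\]
By \eqref{eq:means} and $|\xi|^p\ge p\,\xi\cdot\hat x-(p-1)$, the last integral is at least $p(\av{v_o}b-\av{v_o}T)-(p-1)(b-T)$. Also $\av{v_o}T-\ell_G=\int_A\eta\cdot\hat x\dd\mu$. With Lemma~\ref{lem:b}, we get
\begin{equation}\label{eq:compare}
R_b(v)-R(G)\ge\int_P\big(g_{v_o}^p-g_G^p\big)W(\rho)\dd x-p\int_A\eta\cdot\hat x\dd\mu-o(1).
\end{equation}
On $P\setminus A$ the first integrand vanishes almost everywhere outside $\mathcal O$, and $g_G^pW(\rho)\le e^T$. So $P\setminus A$ contributes at least $-Cd$. On $A$ we use
\[
|\hat x+\eta|^p\ge1+p\,\eta\cdot\hat x,\qquad|\hat x+\tilde\eta|^p\le1+p\,\tilde\eta\cdot\hat x+C|\tilde\eta|^2.
\]
The two integrals over $A$ in \eqref{eq:compare} therefore add up to at least
\[
p\int_A(\omega-1)(\eta-\tilde\eta)\cdot\hat x\dd\mu-p\int_A\tilde\eta\cdot\hat x\dd\mu-C\int_A|\tilde\eta|^2\dd\mu\ge-Cd,
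\]
by \eqref{eq:etatilde}, \eqref{eq:omega} and the definition of $d$. Since $d\le\varepsilon/L$, the lemma follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that $\Sigma_{N,p}(\Omega)=S$. By a diagonal argument, density and Fatou's lemma, there are $u_k\in C_0^\infty(\Omega)$ with $E(u_k)\le1$, $u_k\to0$ in $L^1$ and $J(u_k)\to S$. Since $S>J(0)$, case (b) of Lemma~\ref{lem:alt} occurs. Let $v_k$ be the corresponding peaks.

Let $\varepsilon\in(0,1)$ and let $L_0$ be large. Under (i), take $L_1$, $b$, $L=L(k)\in[L_0,L_1]$ and $G$ from Lemma~\ref{lem:base}. Under (ii), take $b=0$, $L=L_1=T=L_0$ and $G$ from \eqref{eq:ballbase}. In both cases Lemma~\ref{lem:top} and \eqref{eq:upper} give $\tilde v_k$ with $L\le E(\tilde v_k)\le CL$ and
\[
Z(\tilde v_k)\ge S-1-\frac{C\varepsilon}L-Ce^{-cL}-o(1).
\]
For $L_0$ and $k$ large, Proposition~\ref{prop:gain} applies with $z=(S-1)/2$. It yields
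\[
S\ge S+\frac{c_1-C\varepsilon}L-Ce^{-cL}-o(1),
\]
where $c_1,c,C>0$ do not depend on $\varepsilon$, $L_0$, $L_1$ or $k$. Choose $\varepsilon$ with $C\varepsilon\le c_1/2$, and then $L_0$ with $Ce^{-cL}\le c_1/(4L)$ for all $L\ge L_0$. This fixes $L_1$, and we obtain $c_1/(4L_1)\le o(1)$ as $k\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
The space $W_0^1L^{N,p}(\Omega)$ is reflexive, so some maximizing sequence $(u_k)$ converges weakly, and in $L^1$, to a function $u$ in this space. By Theorem~\ref{thm:gap}, $u\ne0$, and Lemma~\ref{lem:alt} gives $J(u)=S$. If $p\le N$, then $E^{1/p}$ is a norm, so $E(u)\le1$ and $u$ is an extremal.

Let $p>N$ and $\Omega=B_0$. Since $\gamma_u\in L^p$, \eqref{eq:radial} shows that $u^*(e^{-t})^{p'}=o(t)$ as $t\to\infty$. Hence $f=p'(u^*)^{p'-1}e^{(u^*)^{p'}}$ belongs to $L^N(0,1)$, and $\sigma(s)=s^{-1/N'}\int_0^sf$ is bounded on $(0,1)$. Let
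\[
\Theta=\Big(\int_0^1(\sigma^*)^{p'}W^{1-p'}\dd s\Big)^{1/p'}\in(0,\infty).
\]
By \eqref{eq:PS} and H\"older's inequality, $\int fu_k^*=\int h_{u_k}\sigma\le\Theta$. So $\int fu^*\le\Theta$ by Fatou's lemma.

Because $W$ is now increasing, $h=(\sigma^*/(\Theta W))^{p'-1}$ is nonincreasing. It satisfies $\int h^pW=1$ and $\int h\sigma^*=\Theta$. Write $\sigma=\sigma^*\circ\rho$ by Ryff's theorem, and set
\[
U(x)=\int_{s(x)}^1h(\rho(r))\,r^{-1/N'}\dd r,\qquad x\in B_0.
\]
Truncating $h$ shows that $U\in W_0^1L^{N,p}(B_0)$. We have $E(U)=1$ and $\int fU^*=\Theta$. By convexity, $J(U)\ge J(u)+\int f(U^*-u^*)\ge S$, so $U$ is an extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $B=B_0$, $S=\MT_{N,p}(B_0)$ and $\Sigma=\Sigma_{N,p}(B_0)$. The functions $\min\{\Gamma_+,a\}$ have energy $a+O(1)$. Normalizing them and letting $a\to\infty$ shows that $\Sigma>1$.

\emph{Step 1.} We claim that for every nonempty open set $A\subset B_0$ and every $\varepsilon>0$ there is a compact set $K\subset A\setminus\{0\}$ of zero $N$-capacity such that
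\begin{equation}\label{eq:small}
\|u\|_{L^1(A)}\le\varepsilon E(u)^{1/p}\quad\text{for all }u\in C_0^\infty(B_0\setminus K).
\end{equation}
Since $p<N$, we can fix $\beta$ with $\frac1{N-1}<\beta<\frac{p'}N$. Start with $M$ congruent closed cubes in $A\setminus\{0\}$ with disjoint interiors. At stage $j\ge1$, replace each cube by two disjoint subcubes whose sides are smaller by the factor $\exp(-2^{\beta j})$. Let $K$ be the resulting Cantor set. Its capacity is at most $CM2^j2^{-\beta j(N-1)}$ for every $j$, hence zero.

Let $u$ be as in \eqref{eq:small}, with $E(u)=1$. If $Q'\subset Q$ are cubes of stages $j$ and $j-1$, and $Q'$ has center $y'$ and side $r'$, then the means of $|u|$ over $Q$ and $Q'$ differ by at most
\[
C\int_Q|\nabla u(y)|\max\{|y-y'|,r'\}^{1-N}\dd y\le C2^{\beta j/p'}\|\mathbf 1_Q\nabla u\|_{N,p}.
\]
The formula $\|f\|_{N,p}^p=N\int_0^\infty\lambda^{p-1}|\{|f|>\lambda\}|^{p/N}\dd\lambda$ and the reverse Minkowski inequality in $L^{p/N}$ show that $\sum_Q\|\mathbf 1_Q\nabla u\|_{N,p}^N\le\|\nabla u\|_{N,p}^N$, the sum being over one stage. Let $m_j$ be the mean of $|u|$ over the union of the cubes of stage $j$. By H\"older's inequality,
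\[
|m_j-m_{j-1}|\le C2^{\beta j/p'}(2^jM)^{-1/N}.
\]
Since $m_j=0$ for large $j$, we get $m_0\le CM^{-1/N}$. Also $\|u\|_2\le C$. So \eqref{eq:small} holds if $M$ is large and the initial cubes cover all of $A$ but a set of small measure.

\emph{Step 2.} Let $\mathcal F=\{u\in W_0^1L^{N,p}(B_0):E(u)\le1,\ J(u)\ge\Sigma\}$. Then $0\notin\mathcal F$, and $\mathcal F\cup\{0\}$ is compact in $L^1$ by Lemma~\ref{lem:alt}. If $u$ vanishes outside a set of measure $m<1$, then Schwarz symmetrization and a dilation produce $\hat u\in W_0^1L^{N,p}(B_0)$ with
\begin{equation}\label{eq:dilate}
E(\hat u)\le E(u),\qquad\|u\|_1=m\|\hat u\|_1,\qquad J(u)-1=m(J(\hat u)-1).
\end{equation}
Let $A_0$ be a smaller concentric ball with $(1-|A_0|)(S-1)<\Sigma-1$. Let $A_1,A_2,\dots$ be disjoint open annuli in $B_0$ that accumulate only at $\partial B_0$. Put $\mathcal Z_i=\{u\in\mathcal F:u=0\text{ on }A_i\}$. By \eqref{eq:dilate}, $\mathcal Z_0$ is empty, and no sequence in $\mathcal Z_i$ tends to zero. Hence the sets
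\[
\mathcal K_i=\mathcal Z_{i+1}\cup\{u\in\mathcal F:\|u\|_1\ge1/(i+1)\},\qquad i\ge0,
\]
are compact.

Starting from $\mathcal F_{-1}=\mathcal F$, we choose $\varepsilon_i>0$ inductively so that
\[
\mathcal F_i=\{u\in\mathcal F_{i-1}:\|u\|_{L^1(A_i)}\le\varepsilon_i\}
\]
is disjoint from $\mathcal K_i$. This is possible because $\mathcal F_{i-1}\cap\mathcal K_i$ is compact and disjoint from $\mathcal Z_i$. It follows that $\bigcap_i\mathcal F_i=\emptyset$.

Let $K_i$ be given by Step 1 for $(A_i,\varepsilon_i)$, and let $K=\bigcup_iK_i$. This set is relatively closed and has zero $N$-capacity, so $\Omega=B_0\setminus K$ is a domain of measure one. It contains the origin. Every $u\in W_0^1L^{N,p}(\Omega)$ with $E(u)\le1$ satisfies $\|u\|_{L^1(A_i)}\le\varepsilon_i$ for all $i$. Therefore $u\notin\mathcal F$, that is, $J(u)<\Sigma$.

\emph{Step 3.} It remains to show that $\MT_{N,p}(\Omega)\ge\Sigma$. Let $0<\delta<1$. Since $K\cap\overline{B_\delta}$ is compact and has zero capacity, there are Lipschitz functions $\zeta$ of arbitrarily small $W^{1,N}$ norm that equal $1$ on this set and vanish on a fixed neighborhood of the origin. For a suitable $\zeta$ and all large $T$, the function
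\[
G=(1-\zeta)\min\{(\Gamma-\delta)_+,T-\delta\}
\]
is a base of length $T$ in $\Omega$ with $\int g_G^N\dd x\le T$. By H\"older's inequality,
\[
E_T(G)\le\Big(\int g_G^N\dd x\Big)^{p/N}\Big(\int_0^{1-e^{-T}}\frac{\dd s}{s+e^{-T}}\Big)^{1-p/N}\le T.
\]
Since $\ell_G=T-\delta$, we get $R(G)\le p\delta$.

Take $u_k\in C_0^\infty(B_0)$ with $E(u_k)\le1$, $u_k\to0$ in $L^1$ and $J(u_k)\to\Sigma$. Since $\Sigma>1$, case (b) of Lemma~\ref{lem:alt} occurs. Apply Lemma~\ref{lem:top} to the peaks $v_k$, with $b=0$, a fixed large $L$ and the base $G$. Then apply Proposition~\ref{prop:gain} in $\Omega$ and let $k\to\infty$. By \eqref{eq:upper},
\[
\MT_{N,p}(\Omega)\ge1+\big(\Sigma-1-Ce^{-cL}\big)\exp\big(-p'\delta-Ce^{-L}\big).
\]
Letting $L\to\infty$ and $\delta\to0$ completes the proof.
\end{proof}

\end{document}
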